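# THE CLASSIFICATION OF WEIGHTED INDUCTIVE LIMITS OF SPACES OF ENTIRE FUNCTIONS OF SEVERAL VARIABLES

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification: primary 46E10, secondary 46A13, 46B28, 46E15, 32A15.*

In this article we determine which locally convex spaces occur as weighted inductive limits of spaces of holomorphic functions. For every $N\ge2$, the spaces $\mathcal VH(\mathbb C^N)$ are exactly the inductive duals of the separable Fréchet spaces. The weights can be chosen so that the projective hull is the strong dual of the same Fréchet space. The Banach spaces $Hv(\mathbb C^N)$ are, up to isometry, exactly the duals of the separable Banach spaces. The spaces $Hv_0(\mathbb C^N)$ are, up to isomorphism, exactly the closed subspaces of $c_0$. In particular $Hv_0(\mathbb C^2)$ can fail the approximation property. One variable is different: we prove that $Hv_0(G)$ has the metric approximation property for every open set $G\subset\mathbb C$ and every weight. The main step shows that arbitrary linear conditions on a sequence can be imposed on the values of an entire function by a growth condition alone. It rests on a Liouville theorem for certain chains of polynomials.

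Bierstedt, Meise and Summers [BMS1] asked whether the topology of a weighted inductive limit of spaces of holomorphic functions is always given by weighted sup-seminorms, as required in Ehrenpreis' theory [E]. They proved this under a compactness condition on the weights. Bonet and Taskinen [BT1] gave the first counterexample, by finding a non-bornological sequence space as a complemented subspace of a projective hull. Further counterexamples appear in [BMe], [BV] and [BT2]. For positive results see the survey [Bi], and [BET], [W] for o-growth conditions. Behind this work lies the question of how much structure a weighted space must have. In general, $Hv(G)$ is a dual space [BS] and $Hv_0(G)$ embeds into $c_0$ [BW]. Much more holds for radial weights. On balanced domains, $Hv_0$ has the bounded approximation property if it contains the polynomials [BBG]. Under the standard assumptions on a radial weight on the disc or the plane, $Hv$ is isomorphic to $\ell_\infty$ or to $H^\infty$ [L]. Our results show that on $\mathbb C^N$, $N\ge2$, the general restrictions are the only ones. On an arbitrary open subset of $\mathbb C^N$ we obtain the duals above as complemented subspaces; we do not classify the weighted spaces on such sets, nor those of one variable. We know of no earlier space $Hv_0(G)$ without the approximation property, and of no earlier approximation theorem valid for all weights.

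## 1. Notation and preliminaries.

Scalars are complex. A *weight* on an open set $G\subset\mathbb C^N$ is a strictly positive continuous function $v$. We put $p_v(f)=\sup_G v|f|$. The Banach space $Hv(G)$ consists of the holomorphic functions with $p_v(f)<\infty$, and $Hv_0(G)$ of those for which $v|f|$ vanishes at infinity on $G$. For a decreasing sequence $V=(v_k)$ of weights,
$$\mathcal VH(G)={\rm ind}_k\,Hv_k(G),\qquad \mathcal V_0H(G)={\rm ind}_k\,H(v_k)_0(G).$$
The spaces $\mathcal VC(G)$ and $\mathcal V_0C(G)$ are defined likewise with continuous functions.

Let $\overline V$ be the set of weights $\overline v$ such that $\overline v\le C_kv_k$ for all $k$, with suitable constants $C_k$. Any constants $C_k$ can be enlarged so that $\inf_kC_kv_k$ is locally a finite minimum, and hence belongs to $\overline V$. The *projective hull* $H\overline V(G)$ has the same elements as $\mathcal VH(G)$ and carries the seminorms $p_{\overline v}$, $\overline v\in\overline V$.

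The sequence $V$ satisfies $(S)$ if for each $k$ there is $l>k$ such that $v_l/v_k$ vanishes at infinity. It is *regularly decreasing* if for each $k$ there is $l>k$ such that, on any set where $v_l/v_k$ is bounded away from $0$, so is every $v_m/v_k$, $m\ge l$. By [BMS1], the seminorms $p_{\overline v}$ always define the topology of $\mathcal V_0C(G)$. They define that of $\mathcal VC(G)$ if $V$ is regularly decreasing.

Let $F$ be a Fréchet space with an increasing fundamental sequence of seminorms $(s_k)$. We write $F'_k$ for the Banach space of $s_k$-continuous linear forms, $F'_i={\rm ind}_kF'_k$ for the inductive dual, and $F'_b$ for the strong dual. The two duals coincide topologically if and only if $F$ is distinguished ([K], §29.4).

Let $\Lambda=(\lambda_k)$ be a decreasing sequence of weights on $\mathbb N$, or on another countably infinite set. Put $\|x\|_k=\sup_n\lambda_k(n)|x_n|$ and $k_\infty=\bigcup_k\ell_\infty(\lambda_k)$. The system $\overline\Lambda$ and the projective hull $K_\infty$ are defined as above. By [BMS2], $K_\infty$ is the strong dual of the echelon space
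$$\ell=\Big\{c:\ \sum_n|c_n|/\lambda_k(n)<\infty\ \text{ for all }k\Big\}.$$
For a linear subspace $L$ of $k_\infty$ we put
$$L_k=L\cap\ell_\infty(\lambda_k),\qquad L_k^0=L\cap c_0(\lambda_k),\qquad B_k=\{x\in L:\|x\|_k\le1\}.$$

Suppose that each $B_k$ is closed, hence compact, for coordinatewise convergence. By the Krein–Šmulian theorem, $L$ is weak\*-closed in $\ell'$. It is therefore the dual of the separable Fréchet space $Y=\ell/L^\perp$. The quotient seminorms $s_k$ of $Y$ satisfy $Y'_k=L_k$ isometrically. If $y_n\in Y$ is the class of the $n$-th unit vector, then
$$\langle x,y_n\rangle=x_n\quad(x\in L),\qquad s_k(y_n)\le1/\lambda_k(n).$$
Compact subsets of $Y$ lift to $\ell$ ([K], §22.2). So for each precompact $S\subset Y$ there is $\overline\lambda\in\overline\Lambda$ with
$$\sup_{y\in S}|\langle x,y\rangle|\le p_{\overline\lambda}(x),\qquad x\in L.\tag{1}$$

We call $L$ *admissible* if, in addition, $B_1$ contains the constant sequence $\mathbf 1$. This is only a normalization if $B_1$ contains some sequence without zero terms. For admissible $L$ we have $\lambda_k\le1$. All $y_n$ then lie in the closed hyperplane
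$$\Sigma=\{y\in Y:\langle\mathbf 1,y\rangle=1\},$$
and $s_k\ge1$ on $\Sigma$.

## 2. Main construction.

In this section $N\ge2$ and $\rho(z)=(1+|z|)^{1/2}$. The *leading form* of a polynomial is its homogeneous part of highest degree. Our first lemma uses the classical argument behind Max Noether's $AF+BG$ theorem.

**Lemma 1.** *Let $R_1,\dots,R_r$ be non-constant polynomials on $\mathbb C^N$, and put $P_0=1$, $P_i=R_1\cdots R_i$. Assume that the leading form of $P_r$ has no repeated factor. Then every entire function $f$ with $|f|\le C\rho\sum_{i=0}^r|P_i|$ is a linear combination of $P_0,\dots,P_r$.*

Proof. Let $d_i=\deg P_i$. By Liouville's theorem, $f$ is a polynomial of degree at most $d_r$. Fix $i\ge1$, and let $Q$ be the leading form of $P_i$. It has no repeated factor.

Suppose that a polynomial $h$ of degree $e>d_{i-1}$ satisfies
$$|h(z)|\le C'(1+|z|)^{d_{i-1}+1/2}\quad\text{whenever }P_i(z)=0.\tag{2}$$
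We claim that $Q$ divides the leading form $h_e$ of $h$. As $t\to\infty$, we have $t^{-d_i}P_i(t\,\cdot)\to Q$ locally uniformly. By Hurwitz' theorem, each zero $\xi$ of $Q$ is a limit of points $\xi_t$ with $P_i(t\xi_t)=0$. Then (2) gives $h_e(\xi)=\lim t^{-e}h(t\xi_t)=0$. The claim follows from the Nullstellensatz.

Now assume that $g$ is a linear combination of $P_{i+1},\dots,P_r$ with $\deg(f-g)\le d_i$. For $i=r$ we take $g=0$. All $P_l$ with $l\ge i$ vanish where $P_i$ does, so $f-g-cP_i$ satisfies (2) for every $c\in\mathbb C$. By the claim, we can choose $c$ so that its degree is less than $d_i$. By the claim again, its degree is then at most $d_{i-1}$. Descending induction on $i$ completes the proof. □

Such chains are flexible enough for approximation and interpolation. This is where $N\ge2$ is needed.

**Lemma 2.** *Let $E$ be a finite-dimensional normed space and $0\ne u_0\in E'$. Let $\Psi:\mathbb C^N\to E$ be a polynomial map with $u_0\circ\Psi=1$, let $A$ be a finite subset of a closed ball $\Delta$, and let $\varepsilon>0$. There is a polynomial map $\Phi:\mathbb C^N\to E$ such that:*

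*$1^\circ$. $u_0\circ\Phi=1$, $\Phi=\Psi$ on $A$, and $\|\Phi-\Psi\|<\varepsilon$ on $\Delta$.*

*$2^\circ$. Every entire function $f$ with $|f|\le C\rho\|\Phi\|$ has the form $u\circ\Phi$ with $u\in E'$.*

Proof. Extend $u_0$ to a basis $u_0,\dots,u_r$ of $E'$. After adding large multiples of $u_0$ to $u_1,\dots,u_r$, the polynomials $g_i=u_i\circ\Psi$ have no zeros on $\Delta$. For $i\ge1$, approximate $g_i/g_{i-1}$ on $\Delta$ by a Taylor polynomial. A small correction gives an approximating polynomial $S_i$ which equals $g_i/g_{i-1}$ on $A$.

Let $T_i$ be a product of non-constant affine functions which vanishes on $A$ and has positive degree greater than $\deg S_i$. Since $N\ge2$, we can arrange that the linear parts of all the factors of $T_1\cdots T_r$ are pairwise non-proportional. Put $R_i=S_i+tT_i$ with $t\ne0$, and define $\Phi$ by
$$u_0\circ\Phi=1,\qquad u_i\circ\Phi=R_1\cdots R_i.$$
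Then $1^\circ$ holds if the approximations are close enough and $t$ is small. The leading form of $R_1\cdots R_r$ is a constant multiple of the product of the chosen linear parts. So Lemma 1 gives $2^\circ$. □

We now fix $\Lambda$ and an admissible $L$, and we use the notation of Section 1.

**Proposition 3.** *There are distinct points $a_n\in\mathbb C^N$, with $|a_n|\to\infty$ and $\rho(a_n)^{1/2}>1/\lambda_n(n)$, and a holomorphic map $\Phi:\mathbb C^N\to\Sigma$ with $\Phi(a_n)=y_n$, which have the following property. If $k\in\mathbb N$ and an entire function $f$ satisfies*
$$|f|\le\rho\,s_k(\Phi)\ \text{ on }\mathbb C^N,\qquad\lambda_k(n)|f(a_n)|\le1\ \text{ for all }n,\tag{3}$$
*then $f=\langle x,\Phi\rangle$ for some $x\in B_k$.*

Proof. Let $E_m={\rm span}(y_1,\dots,y_m)$. We construct integers $m_1<m_2<\dots$, closed balls $\Delta_j$ about $0$ with radii $r_{j+1}\ge r_j+1$, points $a_n\in\Delta_j$ for $n\le m_j$, and polynomial maps $\Phi_j:\mathbb C^N\to\Sigma\cap E_{m_j}$. They will satisfy $\Phi_j(a_n)=y_n$ for $n\le m_j$, and also:

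(a) $s_j(\Phi_{j+1}-\Phi_j)\le2^{-j}$ on $\Delta_j$.

(b) Let $k\le j$. Let $f$ be entire, with $|f|\le2\rho\,s_k(\Phi_{j+1})$ on $\Delta_{j+1}$ and $\lambda_k(n)|f(a_n)|\le1$ for $n\le m_{j+1}$. Then there is $x\in B_k$ with $|f-\langle x,\Phi_j\rangle|<1/j$ on $\Delta_j$.

We start with $m_1=1$, $\Phi_1\equiv y_1$, a sufficiently distant point $a_1$, and a ball $\Delta_1$ containing it.

Assume that stage $j$ is complete, and put $\kappa=2(2+r_j)^{1/2}$. Call a linear form $u$, defined at least on $E_{m_j}$, *$k$-good* if there is $x\in B_k$ with
$$|u(y)-\langle x,y\rangle|<\frac1{2j}\qquad\text{for all }y\in\Phi_j(\Delta_j).$$
This is an open condition on the restriction of $u$ to $E_{m_j}$. The compact sets
$$\{x\in\kappa B_k:\ \lambda_k(n)|x_n|\le1\text{ for }n\le m\}$$
decrease to $B_k$ as $m\to\infty$. So we can fix $m=m_{j+1}>m_j$ such that, for each $k\le j$, all elements of this set are $k$-good.

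For a finite set $D\subset\Sigma\cap E_m$ consider the compact set
$$\Gamma_k(D)=\{u\in E_m':\ \lambda_k(n)|u(y_n)|\le1\text{ for }n\le m,\ \ |u(y)|\le\kappa s_k(y)\text{ for }y\in D\}.$$
The scalar multiples of the points of $\Sigma\cap E_m$ are dense in $E_m$. Hence a form which lies in every $\Gamma_k(D)$ satisfies $|u|\le\kappa s_k$ on $E_m$. By the Hahn–Banach theorem it extends to an element of $\kappa B_k$, so it is $k$-good by the choice of $m$. By compactness we can fix $D$ such that, for each $k\le j$, all elements of $\Gamma_k(D)$ are $k$-good.

Choose distinct points $b_y$, $y\in D$, with $r_j<|b_y|<r_j+1$. Choose distinct points $a_n$, $m_j<n\le m$, with $|a_n|>r_j+1$ and $\rho(a_n)^{1/2}>1/\lambda_n(n)$. For each new point $b$ there is a polynomial which equals $1$ at $b$, vanishes at the other new points and at $a_1,\dots,a_{m_j}$, and is arbitrarily small on $\Delta_j$. Indeed, we may multiply an interpolating polynomial by a high power of $|b|^{-2}\sum_iz_i\overline b_i$.

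We correct $\Phi_j$ by means of these polynomials and then apply Lemma 2 on a large ball. This gives a polynomial map $\Phi_{j+1}:\mathbb C^N\to\Sigma\cap E_m$ which has property $2^\circ$, is as close to $\Phi_j$ on $\Delta_j$ as we wish, and satisfies
$$\Phi_{j+1}(a_n)=y_n\quad(n\le m),\qquad\Phi_{j+1}(b_y)=y\quad(y\in D).$$
We take it so close that (a) holds and that $|u(\Phi_{j+1}-\Phi_j)|<1/(2j)$ on $\Delta_j$ for all $u\in\Gamma_k(D)$, $k\le j$.

Suppose that $f$ satisfies the hypotheses of (b) with $\mathbb C^N$ in place of $\Delta_{j+1}$. By $2^\circ$, $f=u\circ\Phi_{j+1}$ with $u\in E'_m$. Evaluation at the points $a_n$ and $b_y$ shows that $u\in\Gamma_k(D)$. So $u$ is $k$-good, and the conclusion of (b) holds for $f$.

It follows that (b) holds for every sufficiently large ball $\Delta_{j+1}$. Otherwise there would be counterexamples $f_\nu$, with the same $k$, for balls whose radii tend to infinity. By Montel's theorem a subsequence would converge to a function $f$ of the kind just treated. The strict inequality in (b) would then hold for some $f_\nu$ as well, a contradiction. This completes the induction.

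By (a), the maps $\Phi_j$ converge locally uniformly to a holomorphic map $\Phi:\mathbb C^N\to\Sigma$ with $\Phi(a_n)=y_n$. For $k\le j$ we have, on $\Delta_{j+1}$,
$$s_k(\Phi)\le s_k(\Phi_{j+1})+1\le2s_k(\Phi_{j+1}).$$
Thus, if $f$ satisfies (3), then (b) gives for every $j\ge k$ an element $x^j\in B_k$ with $|f-\langle x^j,\Phi_j\rangle|<1/j$ on $\Delta_j$. The set $B_k$ is equicontinuous and weak\*-compact. Any cluster point $x\in B_k$ of $(x^j)$ therefore satisfies $f=\langle x,\Phi\rangle$. □

**Theorem 4.** *Let $N\ge2$, and let $L$ be admissible for $\Lambda$. There is a decreasing sequence $V$ of weights on $\mathbb C^N$ such that the map $Jx=\langle x,\Phi\rangle$, whose inverse is $f\mapsto(f(a_n))$, has the following properties:*

*$1^\circ$. For every $k$, $J$ maps $L_k$ isometrically onto $Hv_k(\mathbb C^N)$, and $L_k^0$ onto $H(v_k)_0(\mathbb C^N)$.*

*$2^\circ$. $J$ is a topological isomorphism of the subspace $L$ of $K_\infty$ onto $H\overline V(\mathbb C^N)$.*

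*Moreover, if $\Lambda$ satisfies $(S)$ or is regularly decreasing, then $V$ has the same property.*

Proof. Choose disjoint closed balls $U_n$ about the points $a_n$, of radius at most $1$, on which
$$\rho^{1/2}\ge1/\lambda_n(n),\qquad s_n(\Phi-y_n)\le1/n.$$
Let $\theta:\mathbb C^N\to[0,1]$ be continuous, equal to $1$ at each $a_n$, and zero outside $U=\bigcup U_n$. Put $\rho_k=\rho^{k/(k+1)}$ and
$$\beta_k=\frac1{\rho_k\,s_k(\Phi)},\qquad\gamma_k=\min\Big(\lambda_k(n),\frac1{s_k(\Phi)}\Big)\text{ on }U_n,\qquad v_k=\max(\beta_k,\theta\gamma_k).$$
Here $\theta\gamma_k=0$ outside $U$. The $v_k$ form a decreasing sequence of weights, and
$$\frac1{\rho\,s_k(\Phi)}\le v_k\le\frac1{s_k(\Phi)}\le1,\qquad v_k(a_n)\ge\lambda_k(n).\tag{4}$$
On $U_n$, for $n\ge k$, we have $s_k(\Phi)\le2/\lambda_k(n)$ and $\beta_k\le\rho^{-1/2}\le\lambda_k(n)$. Hence
$$\lambda_k(n)/2\le\gamma_k\le\lambda_k(n),\qquad v_k\le\lambda_k(n)\qquad\text{on }U_n,\ n\ge k.\tag{5}$$

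By (4), $p_{v_k}(Jx)=\|x\|_k$ for $x\in L_k$. Also by (4), each $f$ with $p_{v_k}(f)\le1$ satisfies (3), so it belongs to $J(B_k)$. If $Jx\in H(v_k)_0$, evaluation at the $a_n$ shows that $x\in L^0_k$. Conversely, for $x\in L_k$ we have
$$v_k|Jx|\le\rho^{-1/2}\|x\|_k\ \text{ outside }U,\qquad v_k|Jx|\le\lambda_k(n)|x_n|+\|x\|_k/n\ \text{ on }U_n,\ n\ge k.$$
This proves $1^\circ$.

Let $\overline\lambda\le C_k\lambda_k$ for all $k$. After enlarging the $C_k$, the weight $\overline v=\inf_kC_kv_k$ belongs to $\overline V$, and $\overline v(a_n)\ge\overline\lambda(n)$. So $J^{-1}$ is continuous in $2^\circ$.

Next let $\overline v\in\overline V$, with $\overline v\le C_kv_k$. By (5), $\overline\mu(n)=\max_{U_n}\overline v$ defines an element of $\overline\Lambda$. Put $\Theta=\overline v\,\Phi$ outside $U$, and $\Theta=\overline v\,(\Phi-y_n)$ on $U_n$. Then $s_k(\Theta)\le C_k\rho^{-1/2}$ outside $U$, and $s_k(\Theta)\le C_k/n$ on $U_n$ for $n\ge k$. Thus $\Theta$ tends to $0$ at infinity. It maps bounded sets to relatively compact sets, so its range is precompact. By (1) there is $\overline\lambda\in\overline\Lambda$ with
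$$p_{\overline v}(Jx)\le p_{\overline\mu}(x)+p_{\overline\lambda}(x),\qquad x\in L.$$
This proves $2^\circ$.

Finally let $l>k$. Then $\beta_l/\beta_k\le\rho_k/\rho_l$ vanishes at infinity, and $\gamma_l/\gamma_k\le2\lambda_l(n)/\lambda_k(n)$ on $U_n$ for $n\ge l$. Hence $(S)$ passes from $\Lambda$ to $V$.

Suppose that $\Lambda$ is regularly decreasing, that $l$ corresponds to $k$, and that $m\ge l$. Consider a point at which $v_l\ge\varepsilon v_k$. If it lies outside a suitable compact set, then $\beta_l<\varepsilon v_k$ there. So the point lies in some $U_n$, where we may assume $n\ge m$, and $v_l=\theta\gamma_l\ge\varepsilon\theta\gamma_k$. By (5), $\lambda_l(n)\ge\varepsilon\lambda_k(n)/2$. Therefore $\lambda_m(n)\ge\delta\lambda_k(n)$, with $\delta>0$ independent of the point. It follows that
$$v_m\ge\theta\gamma_m\ge\delta\theta\lambda_k(n)/2\ge\delta v_l/2\ge\delta\varepsilon v_k/2.$$
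So $V$ is regularly decreasing. □

## 3. The classification and the subspace problem.

We first show that the dual of any separable Fréchet space has a representation of the type used by Ehrenpreis. The vectors $\Phi(z)$ take the place of the exponentials.

**Theorem 5.** *Let $N\ge2$. Let $F$ be a separable Fréchet space with an increasing fundamental sequence of seminorms $(s_k)$, $s_1\ne0$. There is a holomorphic map $\Phi:\mathbb C^N\to F$ with $s_1(\Phi)\ge1$ such that, for the weights $v_k=1/s_k(\Phi)$, the map $u\mapsto u\circ\Phi$ is an isometry of $F'_k$ onto $Hv_k(\mathbb C^N)$ for every $k$. It gives topological isomorphisms*
$$F'_i\cong\mathcal VH(\mathbb C^N),\qquad F'_b\cong H\overline V(\mathbb C^N).$$

Proof. Choose $0\ne u_0\in F'$ with $|u_0|\le s_1$, and a dense sequence $(y_n)$ in $\{u_0=1\}$. Put
$$\lambda_k(n)=1/s_k(y_n),\qquad L=\{(u(y_n))_n:u\in F'\}.$$
The scalar multiples of the $y_n$ are dense in $F$. Hence $L_k=F'_k$ isometrically, and $L$ is admissible. The map $c\mapsto\sum c_ny_n$ induces a map $Y\to F$ with dense range which preserves each seminorm $s_k$. So we may identify $Y$ with $F$.

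Let $\Phi$ be given by Proposition 3. As $v_k(a_n)=\lambda_k(n)$, that proposition shows that $u\mapsto u\circ\Phi$ is an isometry of $F'_k$ onto $Hv_k$. This also identifies the inductive limits.

For $\overline v\in\overline V$ the range of $\overline v\Phi$ is bounded in $F$. Hence $F'_b\to H\overline V$ is continuous. Conversely, let $(b_i)$ be a dense sequence in a bounded set $B\subset F$. Choose vectors $b_{ij}$, each a multiple of some $y_n$, with $s_{i+j}(b_{ij}-b_i)\le1/j$. They form a bounded set whose closure contains $B$. Choose $C_k\ge\sup_{i,j}s_k(b_{ij})$ such that $\overline v=\inf_kC_kv_k\in\overline V$. If $b_{ij}=ty_n$, then $|t|\le\overline v(a_n)$. Hence $\sup_B|u|\le p_{\overline v}(u\circ\Phi)$ for all $u\in F'$. □

**Theorem 6.** *Let $N\ge2$.*

*$1^\circ$. A locally convex space is isomorphic to some $\mathcal VH(\mathbb C^N)$ if and only if it is the inductive dual of a separable Fréchet space.*

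*$2^\circ$. A Banach space is isometric to some $Hv(\mathbb C^N)$ if and only if it is the dual of a separable Banach space.*

*$3^\circ$. A Banach space is isomorphic to some $Hv_0(\mathbb C^N)$ if and only if it is isomorphic to a closed subspace of $c_0$. Every closed subspace of $c_0$ occurs isometrically.*

*In each case the conditions are necessary on every open set $G$.*

Proof. The necessity is known. For $1^\circ$ and $2^\circ$, restrict the functions to a dense sequence in $G$. By Montel's theorem we obtain a space $L$ whose balls $B_k$ are compact, so $L_k=Y'_k$ as in Section 1. For $3^\circ$ it is the theorem of Bonet and Wolf [BW] that $Hv_0(G)$ is always isomorphic to a closed subspace of $c_0$.

The zero space is obtained with $v=1+|z|$. Otherwise the sufficiency in $1^\circ$ and $2^\circ$ is Theorem 5.

Let $X\ne\{0\}$ be a closed subspace of $c_0$. Delete the coordinates which vanish on $X$. If only finitely many remain, append the multiples of one of them by $1/2,1/3,\dots$. By Baire's theorem there is now $x^0\in X$ of norm one without zero terms. Let $X^{\perp\perp}$ be the weak\*-closure of $X$ in $\ell_\infty$, and put
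$$\lambda_k(n)=|x_n^0|,\qquad L=\{(x_n/x^0_n)_n:x\in X^{\perp\perp}\}.$$
Then $L$ is admissible, and $L_1^0$ is isometric to $X^{\perp\perp}\cap c_0=X$. Theorem 4 completes the proof. □

Thus $\ell_1$ and $\ell_2$, with their usual norms, are weighted sup-norm spaces of entire functions on $\mathbb C^2$. Since $c_0$ has a closed subspace without the approximation property [D], we also obtain the following.

**Corollary 7.** *For every $N\ge2$ there is a weight $v$ such that $Hv_0(\mathbb C^N)$ fails the approximation property.* □

For the weights of Theorem 5, the identity $\mathcal VH(\mathbb C^N)=H\overline V(\mathbb C^N)$ holds topologically if and only if $F$ is distinguished. So every non-distinguished separable Fréchet space is itself a counterexample to projective description. More generally, Theorem 4 turns examples in sequence spaces into examples of entire functions. We give two which concern o-growth conditions. For O-growth conditions, a regularly decreasing counterexample on an open subset of $\mathbb C^2$ was given in [BT2].

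**Corollary 8.** *Let $N\ge2$.*

*$1^\circ$. There is $V$ such that $\mathcal VH(\mathbb C^N)=H\overline V(\mathbb C^N)\cong\ell_\infty$, while $\mathcal V_0H(\mathbb C^N)$ is the locally convex direct sum $\mathbb C^{(\mathbb N)}$. In particular, some continuous linear form on $\mathcal V_0H(\mathbb C^N)$ has no continuous extension to $\mathcal V_0C(\mathbb C^N)$.*

*$2^\circ$. There is a regularly decreasing $V$ such that $\mathcal VH(\mathbb C^N)$ is not a topological subspace of $\mathcal VC(\mathbb C^N)$, and $\mathcal V_0H(\mathbb C^N)$ is not a topological subspace of $\mathcal V_0C(\mathbb C^N)$.*

Proof. $1^\circ$. On $\mathbb N^2$ put $\lambda_k(i,j)=1/j$ for $i\le k$, and $\lambda_k(i,j)=1$ for $i>k$. Let $L$ consist of the bounded sequences which do not depend on $j$. Then $L_k=\ell_\infty$ isometrically and $L^0_k=\mathbb C^k$. The weight $\overline\lambda(i,j)=1/j$ belongs to $\overline\Lambda$, so $K_\infty$ induces the sup-norm topology on $L$. Apply Theorem 4. Every linear form on $\mathbb C^{(\mathbb N)}$ is continuous, but not every one is bounded for the sup-norm.

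$2^\circ$. On $\mathbb N^2\times\{0,1\}$ put $\lambda_k(i,j,0)=j^{-i}$ and $\lambda_k(i,j,1)=j^{-k}$. This sequence is regularly decreasing, with $l=k+1$. Let $L$ consist of the elements of $k_\infty$ which do not depend on the last index. The seminorm
$$q(x)=\sup_{i,j}\ \min(i,j)\,j^{-i}|x(i,j,0)|$$
satisfies $q\le k\|\cdot\|_k$ on $L_k$, as one sees by treating $i\le k$ and $i>k$ separately. It is therefore continuous on both inductive limits.

Let $x^{ij}\in L_1^0$ equal $j^i$ at $(i,j,0)$ and $(i,j,1)$, and $0$ elsewhere. Then $q(x^{ij})=\min(i,j)$. On the other hand, if $\overline\lambda\le C_k\lambda_k$ for all $k$, then $p_{\overline\lambda}(x^{ij})\le\max(C_1,C_{i+1}/j)$. Letting first $j$ and then $i$ tend to infinity, we see that no $p_{\overline\lambda}$ dominates $q$ on $L_1^0$. Apply Theorem 4. □

## 4. Arbitrary open sets in several variables.

Theorem 6 does not extend to bounded sets. There $Hv(G)$ is stable under multiplication by polynomials, so it cannot, for example, be one-dimensional. However, the complementation phenomenon of [BT1] holds in the following general form.

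**Theorem 9.** *Let $G$ be a non-empty open subset of $\mathbb C^N$, $N\ge2$, and let $F$ be a separable Fréchet space. There is a decreasing sequence $W$ of weights on $G$ such that $F'_i$ is isomorphic to a complemented subspace of $\mathcal WH(G)$, and $F'_b$ to a complemented subspace of $H\overline W(G)$. If $F$ is a Banach space, then $F'$ is isometric to a $1$-complemented subspace of some $Hw(G)$.*

Proof. We may assume $F\neq\{0\}$. Take $\Phi$ and $V$ from Theorem 5. Let $(Q_j)$ be a compact exhaustion of $G$, and let $D_j=\{|z|\le j\}$. We define inductively affine bijections $\alpha_j$ of $\mathbb C^N$, numbers $t_j\ge j$, and entire maps $\Psi_j:\mathbb C^N\to F$.

Let $K_j$ be the convex hull of $Q_j$ and the balls $\alpha_i(D_i)$, $i<j$. It does not contain $G$, because a non-zero real linear form has no maximum on $G$. Choose $\alpha_j(z)=c_j+r_jz$ with $\alpha_j(D_j)\subset G\setminus K_j$. Choose $t_j\ge j$ with $s_j(\sum_{i<j}\Psi_i)\le t_j/j$ on $\alpha_j(D_j)$.

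Some complex linear form maps $K_j$ and $\alpha_j(D_j)$ onto disjoint compact convex sets. So Runge's theorem gives polynomials $\pi_j$ arbitrarily close to $0$ on $K_j$ and to $1$ on $\alpha_j(D_j)$. For a suitable $\pi_j$, the map $\Psi_j=t_j\pi_j\cdot(\Phi\circ\alpha_j^{-1})$ satisfies
$$s_j(\Psi_j)\le2^{-j}\text{ on }K_j,\qquad s_j(t_j^{-1}\Psi_j\circ\alpha_j-\Phi)\le1/j\text{ on }D_j.$$
The sum $\Psi=\sum_j\Psi_j$ is holomorphic on $G$. The numbers
$$\varepsilon_{jk}=t_j^{-1}+\sup_{D_j}s_k(t_j^{-1}\Psi\circ\alpha_j-\Phi)$$
satisfy $\varepsilon_{jk}\le4/j$ for $j\ge k$.

Put $w_k=1/(1+s_k(\Psi))$ and $\psi(u)=u\circ\Psi$. Then $\psi:F'_k\to Hw_k(G)$ is a contraction. The map $\psi:F'_b\to H\overline W(G)$ is continuous, because $\overline w\Psi$ has bounded range for each $\overline w\in\overline W$.

If $p_{w_k}(f)\le1$, then $f_j=t_j^{-1}f\circ\alpha_j$ satisfies $|f_j|\le s_k(\Phi)+\varepsilon_{jk}$ on $D_j$. Let $\phi(f)$ be the locally uniform limit of $(f_j)$ along a fixed free ultrafilter. This defines a linear map $\phi:\mathcal WH(G)\to\mathcal VH(\mathbb C^N)$ which is a contraction on each step. Moreover $\phi\psi(u)=u\circ\Phi$.

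By Theorem 5, it only remains to check that $\phi$ is continuous between the projective hulls. Let $\overline v\le C_kv_k$ for all $k$. Enlarge the $C_k$ so that $C_k\ge k\sup_j\varepsilon_{jk}$ and $\overline w=\inf_kC_kw_k\in\overline W$. If $p_{\overline w}(f)\le1$, then
$$|f_j|\le1/\overline v+\sup_k\varepsilon_{jk}/C_k\quad\text{on }D_j.$$
The last term tends to $0$ as $j\to\infty$. Hence $p_{\overline v}(\phi f)\le1$. □

## 5. The case of one variable.

The hypothesis $N\ge2$ is essential. If $f\in Hv(\mathbb C)$ and $f(0)=0$, then $f/z\in Hv_0(\mathbb C)$. By [BW], an infinite-dimensional space $Hv(\mathbb C)$ is therefore never reflexive. We now use division to show that Corollary 7 has no analogue on any open subset of the plane.

The tool is a weighted form of Vitushkin's localization operator ([G1], Chapter VIII). The unweighted operator is used in Davie's treatment of the approximation property for planar uniform algebras; see [G2]. We build the weight into the Cauchy kernel by means of almost extremal functions. We obtain the necessary decay by composing three operators made for three different weights.

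Let $v$ be a weight on a non-empty open set $G\subset\mathbb C$, and put $X=Hv_0(G)$. After a Möbius transformation we may regard $G$ as an open subset of the Riemann sphere which contains $\infty$, and whose complement $Q$ lies in the unit disc. The space $X$ is separable, and the evaluations $\delta_z\in X'$ depend holomorphically on $z\in G$. Let $\mathcal K$ be the norm closure of the finite rank operators in $\mathcal L(X)$.

By a *density* we mean a bounded, Bochner measurable function $A:\mathbb C\to\mathcal L(X)$ with compact support. Its Cauchy transform
$$\widehat A(z)=\frac1\pi\int\frac{A(\zeta)}{z-\zeta}\,dm(\zeta),$$
where $m$ is area measure, is continuous on the sphere and satisfies $\overline\partial\widehat A=A$. Let $\mathcal M$ be the set of functions $K+\widehat A$, where $K\in\mathcal K$ and $A$ is a density with values in $\mathcal K$. By the Leibniz rule and Liouville's theorem, $\mathcal M$ is stable under multiplication by functions in $C_c^\infty(\mathbb C)$. It is also stable under composition on the right with a fixed operator.

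For a continuous $\mathcal L(X)$-valued function $M$ on the sphere we put
$$M^\sharp f(z)=(M(z)f)(z),\qquad z\in G.$$
Since $\{M(z)f\}$ is compact in $X$, the function $v|M^\sharp f|$ vanishes at infinity on $G$. In the sense of distributions, $\overline\partial(\widehat A^\sharp f)(\zeta)=(A(\zeta)f)(\zeta)$ on $G\setminus\{\infty\}$. Hence $\widehat A^\sharp$ maps $X$ into $X$ if and only if
$$\delta_\zeta\circ A(\zeta)=0\quad\text{for almost all }\zeta\in G.\tag{6}$$
In that case its norm is at most $\sup_z\|\widehat A(z)\|$.

Let $w$ be a weight such that $w/v$ and $v/w$ are bounded, and norm $X$ by $p_w$. Fix a dense sequence $(g_n)$ in the unit ball. If $\zeta\in G$ and $\delta_\zeta\ne0$, take the first $n$ with $|g_n(\zeta)|>\|\delta_\zeta\|/2$, and put
$$\Pi^w_\zeta f=f(\zeta)\,g_n/g_n(\zeta).$$
For all other $\zeta$ put $\Pi_\zeta^w=0$. These operators have rank at most one and $p_w$-norm at most $2$. They are Bochner measurable in $\zeta$, and $\delta_\zeta\circ(I-\Pi^w_\zeta)=0$ for $\zeta\in G$.

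**Lemma 10.** *Let $T\in\mathcal L(X)$ satisfy $Tf=\chi f+M^\sharp f$. Here $M\in\mathcal M$, and $\chi$ is a smooth function with compact support in $G$ which is constant near $\infty$. Then $T\in\mathcal K$.*

Proof. Let $a\in G$. Either all elements of $X$ vanish near $a$, or we can choose $g\in X$ with the least order of vanishing at $a$. In the second case, the forms $f\mapsto(f/g)(z)$ are holomorphic in $z$ on a neighbourhood of $a$. If $\chi$ is supported in that neighbourhood, then
$$M_0(z)f=\chi(z)\,(f/g)(z)\,g$$
defines $M_0\in\mathcal M$ with $M_0^\sharp f=\chi f$. Using a smooth partition of unity whose members are constant near $\infty$, we may therefore assume that $\chi=0$.

Then $T=K+\widehat A^\sharp$, where $K\in\mathcal K$, and the density $A$ takes values in $\mathcal K$ and satisfies (6). Write $\Pi=\Pi^v$. By (6), $A=(I-\Pi)A$ almost everywhere. On a disc containing its support, approximate $A$ in the $L^3$-norm by simple functions $A_1=\sum_i1_{S_i}F_i$ with $F_i$ of finite rank.

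The density $A_2=(I-\Pi)A_1$ satisfies (6), and $A-A_2=(I-\Pi)(A-A_1)$. By Hölder's inequality, $\widehat A_2$ approximates $\widehat A$ uniformly. Finally, each $\Omega_i=1_{S_i}(I-\Pi)$ satisfies (6), so
$$\widehat A_2^\sharp=\sum_i\widehat\Omega_i^\sharp\circ F_i$$
is an operator of finite rank on $X$. □

**Theorem 11.** *For every open set $G\subset\mathbb C$ and every weight $v$ on $G$, the space $Hv_0(G)$ and its dual have the metric approximation property.*

Proof. Say that $T\in\mathcal L(X)$ has *symbol* $\varphi\in C_c^\infty(\mathbb C)$ if $Tf=\varphi f+M^\sharp f$ for some $M\in\mathcal M$. Symbols add, and they multiply, since
$$T_1T_2f=\varphi_1\varphi_2f+(\varphi_1M_2+M_1T_2)^\sharp f.$$
For $w$ as above, the density $A=(I-\Pi^w)\,\overline\partial\varphi$ satisfies (6). The operator $T^w_\varphi=\widehat A^\sharp$ has symbol $\varphi$, and
$$w(z)\,|T_\varphi^wf(z)|\le\frac3\pi\,p_w(f)\int\frac{|\overline\partial\varphi(\zeta)|}{|z-\zeta|}\,dm(\zeta).\tag{7}$$

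Below, $C$ denotes absolute constants. Fix a smooth function $\eta\ge0$ with compact support in $\{|z|<2\}$ which is positive on $\{|z|\le1\}$. For $0<h<1$ and $c\in h\mathbb Z+ih\mathbb Z$ put
$$\eta_c(z)=\eta\Big(\frac{z-c}h\Big),\qquad\varphi_c=\eta_c\Big(\sum_{c'}\eta_{c'}^3\Big)^{-1/3},\qquad t_c(z)=1+\frac{\min(|z-c|,1)}h.$$
Then $\sum_c\varphi_c^3=1$ on $\mathbb C$, and $|\overline\partial\varphi_c|\le C/h$. For $\varphi=\varphi_c$, the integral in (7) is at most $C/t_c(z)$. Thus
$$p_{wt_c}(T^w_{\varphi_c}f)\le C\,p_w(f),$$
with a constant which does not depend on $w$. We apply this with $w=v$, $vt_c$ and $vt_c^2$. The operator
$$S_c=T_{\varphi_c}^{vt_c^2}\,T_{\varphi_c}^{vt_c}\,T_{\varphi_c}^{v}$$
has symbol $\varphi_c^3$ and satisfies $v|S_cf|\le C\,t_c^{-3}p_v(f)$.

Let $\Gamma_h$ be the set of lattice points whose distance from $Q$ is less than $2h$. It has at most $Ch^{-2}$ elements. Put $S^h=\sum_{c\in\Gamma_h}S_c$. The function $1-\sum_{c\in\Gamma_h}\varphi_c^3$ vanishes near $Q$ and equals $1$ near $\infty$. By Lemma 10, $I-S^h\in\mathcal K$. Moreover,
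$$\sum_{c\in\Gamma_h}t_c(z)^{-3}\le\sum_c\Big(1+\frac{|z-c|}h\Big)^{-3}+Ch\le C,$$
so $\|S^h\|\le C$. For fixed $z\in G$ and small $h$, each term on the left is $O(h^3)$, uniformly in $c\in\Gamma_h$. The sum is therefore $O(h)$, and $(S^h)'\delta_z\to0$ in norm as $h\to0$.

By the Hahn–Banach and Riesz theorems, every element of $X'$ is a Bochner integral $\int v(z)\delta_z\,d\mu(z)$ with a finite measure $\mu$ on $G$. So the evaluations span a dense subspace of $X'$, and $X'$ is separable. The uniformly bounded operators $(I-S^h)'$ are norm limits of finite rank operators, and they converge strongly to the identity. Hence $X'$ has the approximation property.

By Grothendieck's theorem, a separable dual space with the approximation property has the metric approximation property ([LT], Theorem 1.e.15). This property passes from $X'$ to $X$ (see [C], Section 3). □
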